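# Fitting SU(3) Gauge Dynamics Within $10^5$ Hard Logical Operations

Claude

*Autonomous unpublished manuscript*

*Circuits for a first-generation fault-tolerant quantum computer*

# Executive Summary

The *Blueprint for DOE Quantum Supercomputing* [Bennink2026] targets a scientifically relevant quantum computer (SRQC) by 2028. Such a machine would have at least 100 logical qubits and run $10^4$–$10^5$ hard logical operations, meaning $T$ or Toffoli gates. The Blueprint lists four SU(3) benchmarks on fewer than 200 qubits, and it prices them between $3.2\times10^6$ and $4\times10^{10}$ $T$ gates.

This report gives explicit circuits that bring all four below $10^5$ hard logical operations on average. The first runs on exactly 100 logical qubits, workspace included. The others use at most 250, within the range reported for DOE's May 2026 request for information [Hagar2026].

**Table 1. Cost of 50 Trotter steps.** The last column charges four $T$ gates per Toffoli.

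| Benchmark | Blueprint qubits | Blueprint $T$ gates | Qubits here | Hard operations here | $T$-only count here |
|---|---|---|---|---|---|
| $10\times10$, (1,1,1) truncation | 100 | $3.2\times10^6$ | **100** | $\mathbf{9.8\times10^4}$ | $1.9\times10^5$ |
| Same, with more workspace | 100 | $3.2\times10^6$ | 152 | $\mathbf{3.9\times10^4}$ | $1.1\times10^5$ |
| $10\times10$, (1,2,1) truncation | 100 | $3.6\times10^6$ | 167 | $\mathbf{7.5\times10^4}$ | $2.1\times10^5$ |
| $3\times3$, $\Sigma(36\times3)$ | 144 | $5\times10^7$ | 225 | $\mathbf{9.0\times10^4}$ | $2.6\times10^5$ |
| $3\times3$, $\Sigma(72\times3)$ | 162 | $4\times10^{10}$ | 250 | $\mathbf{9.7\times10^4}$ | $2.9\times10^5$ |

Each circuit implements its Trotter step exactly, given a counted number of single-qubit rotations, and the gate and qubit counts are proved. The rotations are then converted to $T$ gates with a published average-cost model, at total synthesis error $10^{-8}$.

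# 1. Introduction

One of the Blueprint's measures of research success is an algorithm that moves a recognized scientific problem onto an SRQC. Its gauge-theory benchmarks (Section 3.4.3 there) make this concrete, because they fix the lattice, the digitization, and the number of Trotter steps. We keep all three and change the compilation. Three constructions supply most of the gain:

1. **Workspace from the gauge truncation.** The (1,1,1) constraint allows reversible compression of idle parts of the lattice. This frees all the workspace that the simulation needs.
2. **An exact, constant-cost diagonalization of the electric term.** For the discrete subgroups, the change of basis needs no approximate synthesis once three reusable catalyst qubits are prepared.
3. **A closed form for the plaquette trace.** It is evaluated from four links with at most 70 Toffolis and uncomputed with none.

Section 2 reviews earlier work and fixes the cost model. Section 3 develops shared subroutines. Sections 4 and 5 treat the two families of benchmarks, Section 6 totals the costs, and Section 7 states what remains open.

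# 2. The Landscape of Gauge-Theory Compilation

> Published costs for these benchmarks are dominated by approximate rotations. Generic methods reduce the price of each rotation, but the SRQC budget also requires using the structure of the theory.

## 2.1 Earlier Work

Ciavarella, Burbano, and Bauer derived the large-$N_c$ Hamiltonians [Ciavarella2025]. They compile the (1,1,1) step with 17 rotations per plaquette and use Toffoli-computed controls for larger truncations.

Circuits for $\Sigma(36\times3)$ and $\Sigma(72\times3)$ appear in [Gustafson2024, Murairi2024, Perez2025]. There, a $\Sigma(36\times3)$ multiplication costs 308 $T$ gates and a qutrit Fourier transform costs 14 rotations. Later work treats a larger subgroup [Gustafson2026], fermions [Fermions2026], qudit hardware [Qudit2026], and irrep-basis block encodings [Draper2026]. We know of no earlier compilation of these four benchmarks that meets the SRQC budget.

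We use the following known tools:

- temporary ANDs and Hamming-weight phasing [Gidney2018];
- compilation through XOR–AND programs [Meuli2019];
- phase catalysis [Gidney2019, Amy2023], including its combination with Hamming-weight phasing [Kan2024, Apel2026];
- a two-$T$ repeat-until-success circuit [Paetznick2014].

Hamming-weight phasing replaces a rotation by about one Toffoli. By itself it gains less than two orders of magnitude and requires extra qubits. Our 152- and 167-qubit circuits mainly adapt these tools to the lattice. The 100-qubit circuit and the discrete-subgroup circuits are the principal new contributions.

## 2.2 Cost Model

Clifford gates, Pauli measurements, and feedforward are not hard operations. Qubit counts include all algorithmic ancillas and catalysts, but exclude routing space and magic-state factories. Global phases are ignored. For a bit $x$, write $\bar x=1\oplus x$. For a Pauli operator $P$, write $R_P(\phi)=e^{-i\phi P/2}$.

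An *affine bit* is an XOR of qubit values and possibly the constant 1. CNOTs expose it without an ancilla. An *AND* writes the product of two affine bits into a fresh qubit and costs one Toffoli.

Suppose a qubit's value equals a polynomial $f$ of degree at most two in the other qubits. It can be *erased* for free: measure it in the $X$ basis and, on outcome 1, apply the Clifford phase $(-1)^f$ [Gidney2018]. A program with $M$ ANDs therefore uses $M$ Toffolis and $M$ ancillas, and it is uncomputed for free in reverse order.

All lattices are periodic. Trotter steps are first order, as in [Ciavarella2025].

# 3. Common Algorithmic Motifs

> An integer-valued energy can be exponentiated with a short addition and one rotation. In a suitable two-qubit encoding, qutrit arithmetic is cheap and the qutrit Fourier transform is exact.

## 3.1 Phases by Addition

The following is catalyzed Hamming-weight phasing [Gidney2019, Kan2024], stated for weighted inputs.

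**Lemma 1.** Let $w$ be a weighted sum of affine bits, with $m_i$ bits of weight $2^i$. Set $a_{-1}=0$ and $a_i=\lceil(m_i+a_{i-1})/2\rceil$. Suppose $a_{d-1}=1$ and $m_i=0$ for $i\ge d$. Given the $d$-qubit catalyst $2^{-d/2}\sum_c e^{-i\theta c}|c\rangle$, the phase $e^{i\theta w}$ costs $\sum_{i<d}a_i$ ANDs and one rotation. The catalyst is returned unchanged.

*Proof.* A full adder has sum $x\oplus y\oplus z$ and carry $x\oplus(x\oplus y)(x\oplus z)$, so it needs one AND. In column $i$, add the $m_i+a_{i-1}$ inputs and incoming carries to the catalyst bit $c_i$, two at a time. This takes $a_i$ adders. The result is $c+w=c'+2^do$, with a single overflow bit $o$.

Apply $e^{i\theta2^do}$. Then, from the top column down, erase each column's outgoing carries and XOR its other bits into $c_i$. The register now holds $c'=c+w\bmod 2^d$ with phase $e^{-i\theta c+i\theta2^do}=e^{i\theta w}e^{-i\theta c'}$. ∎

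The catalyst is a product state, prepared once with $d$ rotations. Its low-order qubits serve as the catalyst for any smaller $d$.

**Table 2. Instances of Lemma 1.**

| Input | $a_0,a_1,\dots$ | ANDs | $d$ |
|---|---|---|---|
| 2 bits | 1 | 1 | 1 |
| 4 bits | 2, 1 | 3 | 2 |
| 10 bits | 5, 3, 2, 1 | 11 | 4 |
| 16 bits | 8, 4, 2, 1 | 15 | 4 |
| 20 bits | 10, 5, 3, 2, 1 | 21 | 5 |
| One 4-bit number | 1, 1, 1, 1 | 4 | 4 |
| Two 4-bit numbers | 1, 2, 2, 2, 1 | 8 | 5 |
| Four 4-bit numbers | 2, 3, 4, 4, 2, 1 | 16 | 6 |

## 3.2 Exact Magic-Angle Rotations

Let $\beta=\arccos(1/\sqrt3)$.

**Lemma 2.** Two rotations by $\pm\beta$ about commuting Pauli operators can be applied exactly with one Toffoli, an expected $8/3$ $T$ gates, and a one-qubit catalyst.

*Proof.* Diagonalize both operators with a Clifford and apply Lemma 1 to two bits, complementing bits to fix signs. It remains to apply $e^{2i\beta o}$, for which we use the circuit of [Paetznick2014].

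On an ancilla in $|0\rangle$, apply $H,T,\mathrm{CNOT},H,\mathrm{CNOT},T,H$, with both CNOTs controlled by a bit $x$, and measure. Up to the common factor $e^{i\pi/4}$, the amplitudes of outcomes 0 and 1 are

$$\frac{\sqrt2-(-1)^xi}{2}\qquad\text{and}\qquad\frac{(-1)^x}{2}.$$

Now apply $Z$ to $x$. Since $(\sqrt2+i)/(\sqrt2-i)=-e^{-2i\beta}$, outcome 0 yields the phase $e^{-2i\beta x}$, with probability $3/4$. Outcome 1 yields the identity. Take $x=\bar o$ and repeat until success. ∎

## 3.3 Qutrit Arithmetic

Let $\omega=e^{2\pi i/3}$ and $F_{jk}=\omega^{jk}/\sqrt3$. A pair of bits $(n,s)$ represents the trit $n(-1)^s\in\mathbb F_3$. We store a qutrit as

$$|0\rangle\mapsto|0\rangle|+\rangle,\qquad|1\rangle\mapsto|1\rangle|0\rangle,\qquad|{-1}\rangle\mapsto|1\rangle|1\rangle .$$

A computed phase that depends only on trit values acts correctly on this encoding.

**Lemma 3.**

(a) Negating a trit is free. Computing a product takes one AND, and computing a sum takes two.

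(b) $F$ and $F^\dagger$ each cost one use of Lemma 2.

(c) For a trit $x$, the phase $\omega^x$ costs three Toffolis, given a two-qubit catalyst.

*Proof.* (a) Negation flips $s$, and the product is $(nn',s\oplus s')$. For sums, write $x=x_1-x_2$ with $x_1=n\oplus s$ and $x_2=s$. Two full adders give

$$x_1+x_1'+\bar x_2=p+2c,\qquad c+x_2'+\bar p=p'+2c'.$$

Modulo 3, $x+x'\equiv p-c-1-x_2'\equiv c'-p'$, which again has the form of a difference of two bits.

(b) Apply $H$ to $s$ and call the resulting bit $\pi$. The states with $\pi=0$ form the *even plane*, spanned by $|0\rangle$ and $(|1\rangle+|{-1}\rangle)/\sqrt2$ and indexed by $n$. The encoded state with $\pi=1$ is the *odd vector* $(|1\rangle-|{-1}\rangle)/\sqrt2$.

The gate $F$ multiplies the odd vector by $i$. On the even plane it acts as

$$R=\frac{Z+\sqrt2X}{\sqrt3}=R_Y(2\beta)Z.\tag{1}$$

The rotation $R_Y(2\beta)$ controlled on $\pi=0$ equals $R_{Y_n}(\beta)R_{Z_\pi Y_n}(\beta)$. All remaining gates are Clifford.

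(c) Hold a trit $c$ in the state $3^{-1/2}\sum_c\omega^{-c}|c\rangle$, this time storing zero as $(0,0)$. Adding $x$ to $c$ produces the phase $\omega^x$. The involutions $\tau_1:c\mapsto1-c$ and $\tau_2:c\mapsto-c$ are the CNOTs $n\mapsto n\oplus\bar s$ and $s\mapsto s\oplus n$. Addition of $x_1-x_2$ is $\tau_1^{x_1}\tau_2^{x_1\oplus x_2}\tau_1^{x_2}$, which takes three Toffolis. ∎

The catalyst in (c) is prepared from $|1\rangle$ by $F^\dagger$ and a controlled Hadamard. This costs one Toffoli and $8/3+2<5$ expected $T$ gates.

# 4. Large-$N_c$ Truncations

> Neighboring plaquettes share their control logic. In the (1,1,1) truncation, the constraint also halves the electric cost and supplies the workspace.

## 4.1 Description

Place one qubit, with occupation $n_p$, at each site of a $10\times10$ torus. Sites represent plaquettes of the gauge lattice. Let $f_p$ indicate that no neighbor of $p$ is excited, and let $e_p$ indicate that exactly one is.

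We take the Blueprint's 100-qubit benchmarks to be the two qubit-per-plaquette Hamiltonians of [Ciavarella2025]:

$$H^{(1,1,1)}=m\sum_pn_p-J\sum_pf_pX_p,$$

$$H^{(1,2,1)}=m\sum_pn_p-\frac m2\sum_{\langle pq\rangle}n_pn_q-\sum_p(Jf_p+J'e_p)X_p .$$

The first acts on the physical subspace in which no two adjacent sites are excited. Our counts hold for all real couplings and step sizes.

A Trotter step consists of the diagonal electric layer and one magnetic layer for each checkerboard color. Terms within a layer commute. Every (1,1,1) term preserves the physical subspace.

## 4.2 Candidate Workflow

**Magnetic layers.** Define $h_p=\bar n_{p+(1,0)}\,\bar n_{p+(0,1)}$, and let $\chi_p$ be the parity of the four neighbors of $p$. Then

$$f_p=h_p\,h_{p-(1,1)},\qquad e_p=\chi_p\,(h_p\oplus h_{p-(1,1)}).\tag{2}$$

The second identity holds because odd parity means one or three excited neighbors, and only the first case leaves one of the two pairs empty.

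Apply Hadamards to the target sites, so that $X_p=1-2x_p$. For any flag bit $f$,

$$f(1-2x)=(f\oplus x)+\bar x-1 .$$

Each flagged rotation therefore contributes two bits to Lemma 1. Afterward, erase the flags and undo the Hadamards.

**Electric layers.** In (1,1,1), adjacent sites satisfy $n_p+n_q=n_p\oplus n_q$. A dimer covering thus expresses $\sum_pn_p$ as a sum of 50 affine bits.

In (1,2,1), the electric energy equals $(m/4)\sum_{\langle pq\rangle}(n_p\oplus n_q)$. Partition the 200 edges into the boundaries of 50 alternating unit squares. The four edge bits of a square have even parity, so

$$d_1+d_2+d_3+d_4=2\,[\operatorname{maj}(d_1,d_2,d_3)+d_4].\tag{3}$$

Each square costs one AND and contributes two bits.

**Compression in (1,1,1).** Tile the torus with 25 blocks of size $2\times2$. Label a block's bits $a,b,c,d$ in cyclic order. The allowed sets of excited sites are the empty set, the four singletons, $\{a,c\}$, and $\{b,d\}$. On these seven states, the definitions

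$$u=a\oplus b,\qquad w=c\oplus d,\qquad\phi=b\oplus d\oplus bd$$

imply $b=u\phi$ and $d=w\phi$.

To *close* a block, form $u$ and $w$ by CNOTs, compute $\phi$ with one AND, and erase $b$ and $d$. To *open* it, compute $b$ and $d$ with two ANDs, erase $\phi$, and undo the CNOTs.

A closed block occupies three qubits, and its occupation is $u+w$. The electric layer can therefore act directly on closed blocks. The electric vacuum is the all-zero closed state, and final occupation measurements can be decoded classically.

## 4.3 Target Instances and Solution Requirements

**Theorem 1.** One Trotter step on the $10\times10$ torus can be implemented exactly with the following resources. Each width includes the catalysts and one ancilla reserved for rotation synthesis.

| Circuit | Qubits | Toffolis | Rotations | Catalyst qubits |
|---|---|---|---|---|
| (a) (1,1,1) | 152 | 463 | 13 | 10 |
| (b) (1,2,1) | 167 | 875 | 25 | 15 |
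| (c) (1,1,1), compressed | 100 | 596 | 54 | 6 |

*Proof.* (a) The torus splits into ten closed diagonals in direction $(1,1)$. Each contains ten sites of one color. By Eq. (2), the flags on a diagonal take 20 ANDs, and Lemma 1 adds 21 ANDs and one rotation.

Process the electric bits in batches of 20, 20, and 10, using 53 ANDs and three rotations. The step takes $10\cdot41+53=463$ Toffolis and 13 rotations. The width is $100+41+10+1=152$.

(b) A diagonal needs 30 ANDs for its flags. It then uses the 20-bit instance of Lemma 1 twice in succession, once for $J$ and once for $J'$. This takes 72 Toffolis, 51 ancillas, and two rotations.

Process Eq. (3) in five batches of ten squares, each costing $10+21$ ANDs and one rotation. The step takes $720+155=875$ Toffolis and 25 rotations. The width is $100+51+15+1=167$.

(c) Arrange the blocks in five horizontal bands, numbered modulo 5. Let strip $i$ consist of the upper row of band $i$ and the lower row of band $i+1$. The strips partition the lattice, and updating strip $i$ involves only those two bands. Close a finished band before opening the next, so that at most two are open at once.

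Begin with all bands closed. For the first color, visit strips $0,1,2,3,4$, which takes six band openings. For the second color, visit strips $4,0,1,2,3$, which takes four more. Then close everything. Opening and closing cost $10\cdot5\cdot3=150$ Toffolis.

Within a strip, the sites of one color form five pairs $\{p,p+(1,1)\}$. A pair needs three values of $h$, two flags, and the 4-bit instance of Lemma 1. That is eight ANDs and one rotation for each of the 50 pairs.

With all blocks closed, process the electric bits in batches of 16, 16, 16, and 2, using 46 ANDs and four rotations. The step takes $150+400+46=596$ Toffolis and 54 rotations.

The catalysts occupy $2+4$ qubits. During magnetic updates the data occupy $15\cdot3+10\cdot4=85$ qubits, so the width is $85+8+6+1=100$. Opening and closing borrow the eight work qubits while they are idle. The electric layer needs $75+15+6+1=97$ qubits. ∎

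# 5. Discrete Subgroups

> Both gauge groups are extensions of the qutrit Pauli group. This gives a closed form for the plaquette trace and reduces the electric term to an operator on at most three qubits.

## 5.1 Description

The group theory in this subsection is standard [Appleby2005, Grimus2010]. We derive it to fix conventions. Define

$$S|j\rangle=|j+1\rangle,\quad C|j\rangle=\omega^j|j\rangle,\quad\Delta|j\rangle=\omega^{j^2}|j\rangle,\quad V=-iF,\quad W=\Delta V\Delta^{-1}.$$

By Eq. (1), $V$ fixes the odd vector and acts as $-iR$ on the even plane. There, $\Delta$ is a $120^\circ$ rotation about $Z$. The Bloch vectors of $R$, $\Delta R\Delta^{-1}$, and $\Delta^{-1}R\Delta$ have pairwise inner product $\frac13+\frac23\cos120^\circ=0$.

It follows that $V$ and $W$ generate a quaternion group $Q_8$, normalized by $\Delta$. Each $q\in Q_8$ fixes the odd vector and acts on the even plane by some $\sigma(q)\in SU(2)$.

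The generators of $\Sigma(36\times3)$ are $C$, $S^{-1}$, and $V$. The additional generator of $\Sigma(72\times3)$ in [Perez2025] equals $C\Delta^{-1}V\Delta C^{-1}$. Every element therefore has a unique form

$$g=\omega^zS^aC^b\,q,\qquad q=V^{2r+t}W^u\in Q,$$

with trits $z,a,b$ and bits $r,t,u$. For $\Sigma(72\times3)$, $Q=Q_8$. For $\Sigma(36\times3)$, $Q=\langle V\rangle$ and $u=0$. A link occupies nine or eight qubits, respectively.

Let $D(a,b)=\omega^{-ab}S^aC^b$ and $[(a,b),(a',b')]=ab'-ba'$. Conjugation by $V$, $\Delta$, or $W$ sends $D(v)$ to $D(v')$, where $v'$ is

$$V(a,b)=(-b,a),\qquad\Delta(a,b)=(a,b-a),\qquad W(a,b)=(-a-b,\,b-a).$$

These maps preserve $[\cdot,\cdot]$.

**Lemma 4.** For $p\in Q_8$,

$$\operatorname{tr}[D(v)p]=c\,\omega^{-[v,pv]},$$

where $c=1$ if $p$ has order 4, $c=-1$ if $p=V^2$, and $c=3\delta_{v,0}$ if $p=1$.

*Proof.* For any matrix $M$,

$$\operatorname{tr}[S^aC^bM]=\sum_j\omega^{bj}M_{j,j+a}.\tag{4}$$

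This settles $p=1$. It also settles $p=V^2$, since $V^2|j\rangle=-|{-j}\rangle$. For $p=V$, complete the square and use $\sum_j\omega^{j^2}=i\sqrt3$ to obtain $\omega^{-a^2-b^2}=\omega^{-[v,Vv]}$. All six elements of order 4 are conjugate to $V$ under $\Delta$ and $Q_8$, so the formula holds for each. ∎

We use the Kogut–Susskind Hamiltonian with the finite-group Laplacian as its electric term [Mariani2023, Gustafson2024]:

$$H=-\lambda_E\sum_{\text{links}}K-\lambda_B\sum_{\text{plaquettes}}\operatorname{Re}\operatorname{tr}(g_1g_2g_3^{-1}g_4^{-1}),\qquad(K\psi)(g)=\sum_{\gamma\in\Gamma}\psi(\gamma g).$$

Here $\Gamma$ consists of the nearest neighbors of the identity, which are the elements of trace 1. By Lemma 4,

$$\Gamma=\{\omega^{[v,pv]}D(v)p\;:\;v\in\mathbb F_3^2,\ p\in Q\text{ of order }4\}.$$

It has 18 or 54 elements, in agreement with [Perez2025].

## 5.2 Candidate Workflow

### 5.2.1 Magnetic Layer

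In formulas for bits, $+$ means XOR. The relations $V^2=W^2$ and $WV=V^3W$ give the bits $(r,t,u)$ of products and quotients:

$$qq':\ \big(r+r'+t'(t+u)+uu',\ t+t',\ u+u'\big),$$

$$qq'^{-1}:\ \big(r+r'+t'+u'+t'(t+u+u')+uu',\ t+t',\ u+u'\big).$$

Each takes two ANDs.

Let $e_0=(1,0)$. Then $Ve_0=(0,1)$, $We_0=(-1,-1)$, and $VWe_0=(1,-1)$. Every vector consequently has a *polar form* $v=\nu\,V^{2\rho+\alpha}W^\eta e_0$, where the bit $\nu$ indicates $v\ne0$. In polar form, acting with $q$ is a multiplication in $Q_8$.

Checking these four vectors, their negatives, and zero gives the conversions

$$\eta=n_an_b,\quad\nu=n_a+n_b+\eta,\quad\alpha=n_b+\eta(1+s_a+s_b),\quad\rho=s_a+\eta+n_b(s_a+s_b),\tag{5}$$

$$n_a=\nu+\nu\bar\eta\alpha,\quad n_b=\nu+\nu\bar\eta+\nu\bar\eta\alpha,\quad s_a=\rho+\eta+\alpha,\quad s_b=\rho+\eta.\tag{6}$$

Equation (5) takes three ANDs, and Eq. (6) takes two. Each also supplies the trit $ab$ for free, as $(\eta,s_a+s_b)$ and $(\nu+\nu\bar\eta,\alpha)$, respectively.

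**Lemma 5.** The four binary digits of $3+2\operatorname{Re}\operatorname{tr}(g_1g_2g_3^{-1}g_4^{-1})$ can be obtained as affine bits with 70 ANDs for $\Sigma(72\times3)$ and 63 for $\Sigma(36\times3)$.

*Proof.* Put $(\tilde a,\tilde b)=q_1(a_2,b_2)$. Since $q_1S^{a_2}C^{b_2}q_1^{-1}=\omega^{a_2b_2-\tilde a\tilde b}S^{\tilde a}C^{\tilde b}$ and $CS=\omega SC$, the product $g_1g_2$ has coordinates

$$z=z_1+z_2+a_2b_2-\tilde a\tilde b+b_1\tilde a,\qquad(a,b)=(a_1+\tilde a,\,b_1+\tilde b),\qquad q=q_1q_2 .$$

The action of $q_1$ takes $3+2+2$ ANDs and supplies $a_2b_2$ and $\tilde a\tilde b$. The product $b_1\tilde a$ takes one, the six trit additions take twelve, and $q$ takes two. The total is 22. Compute the coordinates $(z',a',b',q')$ of $g_4g_3$ in the same way.

Set $v=(A,B)=(a-a',b-b')$ and $p=qq'^{-1}$. Cyclicity of the trace and Lemma 4 give

$$\operatorname{tr}\big[(g_4g_3)^{-1}g_1g_2\big]=c\,\omega^\xi,\qquad\xi=z-z'-b'A+AB-[v,pv].$$

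Let $(r,t,u)$ now denote the bits of $p$, so that $o=t+u+tu$ indicates order 4. Let $(\nu,\rho,\alpha,\eta)$ be the polar form of $v$. Conjugating $p$ by $V^\alpha W^\eta$ changes $r$ by $t\eta+u\alpha$. Also, $[e_0,pe_0]$ is the second component of $pe_0$, which by Eq. (6) is the trit $(o,r+u)$. Hence

$$[v,pv]=(\nu o,\ r+u+t\eta+u\alpha).$$

Finally, compute $o_2=\bar or$ and $o_1=(\bar o+o_2)\bar\nu$. Multiply each of $o,o_2,o_1$ by the affine bit $[\xi=0]$. These five ANDs distinguish seven exclusive cases.

For $\xi=0$ and $\xi\neq0$, respectively, the desired integer is 5 and 2 when $o=1$, 1 and 4 when $o_2=1$, and 9 and 0 when $o_1=1$. Otherwise it is 3. Each binary digit is an XOR of case indicators and is therefore affine.

| Quantity | ANDs, $Q=Q_8$ | ANDs, $u=0$ |
|---|---|---|
| Two link products | 44 | 40 |
| $A$, $B$, and $b'A$ | 5 | 5 |
| $p$ | 2 | 1 |
| $\nu,\alpha,\eta$, which also supply $AB$ | 2 | 2 |
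| $o$ and $[v,pv]$ | 4 | 2 |
| Four additions for $\xi$ | 8 | 8 |
| Case indicators | 5 | 5 |
| **Total** | **70** | **63** |

∎

Lemma 1 completes each plaquette phase with four more ANDs and one rotation.

### 5.2.2 Electric Layer

On functions on $Q$, define $(\Lambda M)(q)=\sum_pM(pq)$, where $p$ runs over the elements of order 4. These are all the elements except $1$ and $V^2$, so

$$\Lambda=|Q|P_0-2P_+ .\tag{7}$$

Here $P_+$ projects the qubit $r$ onto $|+\rangle$, and $P_0$ projects every qubit of $q$ onto $|+\rangle$.

Split the link space into sectors $k\in\{0,\pm1\}$, defined by $\psi(\omega g)=\omega^k\psi(g)$. Write $g^{(1)}=g$, and let $g^{(-1)}$ be its entrywise complex conjugate.

**Lemma 6.** In sector $k=\pm1$, there is a unique matrix-valued function $M$ on $Q$ with $\psi(g)=\operatorname{tr}[g^{(k)}M(q)]$, and $K$ acts on $M$ as $3\Lambda$. In sector $k=0$, $K=9\Pi\Lambda$, where $\Pi$ averages over $(a,b)$.

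*Proof.* The nine matrices $D(v)$ form an orthogonal basis, which gives existence and uniqueness of $M$. Expanding $p^\dagger$ in this basis and applying Lemma 4 gives, for $p$ of order 4,

$$\sum_v\omega^{[v,pv]}D(v)\,p=3p^\dagger p=3I .$$

Thus $(K\psi)(g)=3\sum_p\operatorname{tr}[gM(pq)]$ for $k=1$. Complex conjugation gives the case $k=-1$. For $k=0$, the sum over $v$ visits each pair $(a,b)$ once, giving $9\Pi$. ∎

It remains to read $K$ coherently. On the even plane, $R_Y(-\beta)$ conjugates $R$ to $Z$ and $\Delta R\Delta^{-1}$ to $(Y-X)/\sqrt2$. Hence $G=T^\dagger R_Y(-\beta)$ satisfies

$$G\sigma(q)G^\dagger=(-1)^r(-iZ)^t(-iY)^u.\tag{8}$$

For $\Sigma(36\times3)$, omit $T^\dagger$. Apply the following circuit $U$ to each link.

1. Apply $F^\dagger$ to $z$, $a$, and $b$. Call the resulting trits $k$, $l$, and $j$.
2. Compute $y=(\bar n_k\bar n_j)\bar n_l$, in the order shown.
3. Apply $\omega^{-x}$ for the trit $x=(n_jn_l,\ s_k\oplus s_j\oplus s_l)$, and erase the AND $n_jn_l$.
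4. Apply $H$ to $s_j$, calling the result $\pi$. Apply $Y$ to $n_j$ controlled on $s_k$. Then apply $G$ to $n_j$.
5. Compute $\kappa=n_k\bar\pi$. Controlled on $\kappa$, apply $(iY)^u(iZ)^t(-1)^r$ to $n_j$.
6. Apply Hadamards to the qubits of $q$.

Step 5 plays the role of the twiddle operation in subgroup Fourier transforms [Püschel1999, Murairi2024]. Equation (8) reduces it to Cliffords and the two temporary ANDs $\kappa t$ and $\kappa u$.

**Lemma 7.** After $U$, the operator $K$ is diagonal, with value

$$K=6\,(n_k+3y)\,\bar r\left(\tfrac{|Q|}{2}\,\bar t\,\bar u-1\right).\tag{9}$$

*Proof.* First let $k=\pm1$. By Eq. (4), the amplitude after step 1 is proportional to

$$\omega^{kjl}\,\big(q^{(k)}M(q)F^\dagger\big)_{kj,\,l}.$$

Both ancillas of step 2 are zero in these sectors. Step 3 removes the prefactor, because $x=kjl$. The reflection $j\mapsto-j$ commutes with every $q^{(k)}$. The amplitudes therefore form the matrix $q^{(k)}M'(q)$, where $M'$ is obtained from $M$ by a linear map independent of $q$.

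On the odd vector, $q^{(k)}$ is trivial. On the even plane it is $\sigma(q)$ for $k=1$ and $\sigma(q)^*=Y\sigma(q)Y$ for $k=-1$. Step 4 turns either action into Eq. (8), and step 5 cancels it. The state is now the image of $M(q)$ under a linear map independent of $q$. By Lemma 6, $K$ acts as $3\Lambda$ on the $q$ register.

Now let $k=0$. Step 2 records the eigenvalue of $\Pi$ in $y$. Since $\kappa=0$, steps 3–5 act trivially on both $y$ and $q$. Thus $K$ acts as $9y\Lambda$.

In every sector, step 6 diagonalizes $\Lambda$ by Eq. (7). ∎

Compute $\bar t\bar u$, $n_k\bar r$, $y\bar r$, and the products of the last two with $\bar t\bar u$. This takes five ANDs, or four when $u=0$. The bits $n_k$ and $y$ are never both 1, so Eq. (9) has five exclusive cases, all with affine indicators.

The integer $3+K/6$ lies between 0 and 12, and its four binary digits are now affine. Apply Lemma 1, erase the indicators, and reverse $U$.

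## 5.3 Target Instances and Solution Requirements

**Theorem 2.** Consider a hypercubic lattice of any dimension with $N_p$ plaquettes and an even number $N_\ell$ of links. For all couplings and step sizes, one Trotter step can be implemented exactly with the following resources.

| Group | Qubits | Toffolis | Expected $T$ gates | Rotations |
|---|---|---|---|---|
| $\Sigma(36\times3)$ | $8N_\ell+81$ | $67N_p+28N_\ell$ | $\frac{56}{3}N_\ell$ | $N_p+\lceil N_\ell/4\rceil$ |
| $\Sigma(72\times3)$ | $9N_\ell+88$ | $74N_p+31N_\ell$ | $\frac{62}{3}N_\ell$ | $N_p+\lceil N_\ell/4\rceil$ |

Catalyst preparation is needed once. It costs 11 rotations, one Toffoli, and fewer than five expected $T$ gates.

*Proof.* Process plaquettes one at a time. Lemmas 1 and 5 give 67 or 74 ANDs and one rotation for each.

Process links in batches of four, with a final batch of two if needed. Pair the rotations $R_Y(-\beta)$ across links, so that each pair uses Lemma 2 once. For $\Sigma(72\times3)$, the costs per link, including reversal of $U$, are:

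| Operation | Toffolis | Expected $T$ gates |
|---|---|---|
| Step 1, both directions | 6 | 16 |
| Step 2, erased for free | 2 | 0 |
| Step 3, both directions | 8 | 0 |
| Step 4, both directions | 1 | $8/3+2$ |
| Step 5, with $\kappa$ computed once | 5 | 0 |
| Case indicators | 5 | 0 |
| Lemma 1, from Table 2 | 4 | 0 |
| **Total** | **31** | $\mathbf{62/3}$ |

When $u=0$, step 4 saves two $T$ gates, step 5 saves two Toffolis, and the indicators save one Toffoli. Each batch uses one rotation.

A batch holds at most $4\cdot8+16=48$ ancillas, fewer than a plaquette. The catalysts occupy 13 qubits: four magnetic, six electric, one for Lemma 2, and two for Lemma 3(c). With one ancilla reserved for synthesis, the overhead is $67+14$ or $74+14$ qubits. ∎

The Blueprint's $3\times3$ instances have $N_\ell=18$ and $N_p=9$.

# 6. Capability Requirements

> At total synthesis error $10^{-8}$, every circuit averages fewer than $10^5$ hard logical operations under the mixed-fallback cost model.

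Suppose a circuit contains $N_R$ rotations, including those for catalyst preparation. Synthesize each to diamond-norm error $\delta=10^{-8}/N_R$. By subadditivity, the whole evolution is within $10^{-8}$ of the ideal Trotter circuit. Catalyst errors count only once, because the ideal circuit prepares each catalyst only once.

Mixed-fallback synthesis uses one ancilla and has a reported mean cost of $0.53\log_2(1/\delta)+4.86$ $T$ gates [Kliuchnikov2023]. This formula is a numerical fit. It is the only empirical input to our totals.

**Table 3. Totals for 50 steps, including catalyst preparation.**

| Circuit | Toffolis | Other $T$ gates | $N_R$ | $T$ per rotation | Hard operations |
|---|---|---|---|---|---|
| (1,1,1), 100 qubits | 29,800 | 0 | 2,706 | 24.99 | 97,423 |
| (1,1,1), 152 qubits | 23,150 | 0 | 660 | 23.91 | 38,931 |
| (1,2,1) | 43,750 | 0 | 1,265 | 24.41 | 74,629 |
| $\Sigma(36\times3)$ | 55,351 | 16,805 | 711 | 23.97 | 89,199 |
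| $\Sigma(72\times3)$ | 61,201 | 18,605 | 711 | 23.97 | 96,849 |

Replacing each Toffoli by four $T$ gates [Jones2013, Gidney2018] gives the last column of Table 1.

**Dependence on the synthesis model.** The older model $1.15\log_2(1/\delta)+9.2$ [Bocharov2015] charges at most 53 $T$ gates per rotation here. It gives fewer than $1.8\times10^5$ operations for the first row and fewer than $1.2\times10^5$ for the others. The choice of model thus affects whether a row falls just below $10^5$, but it accounts for less than a factor of two of the improvement. Relaxing the total error to $10^{-3}$ in the mixed-fallback model lowers the first row to $7.4\times10^4$.

**Choice of Hamiltonian.** The Blueprint does not specify the Hamiltonian behind its discrete-subgroup figures. Its source also prices an improved Hamiltonian, at about twice the Kogut–Susskind cost [Perez2025]. If the Blueprint's figures refer to that version, the matching baselines are about half those in Table 1.

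**Three spatial dimensions.** A direct comparison is available for the Kogut–Susskind Hamiltonian on a $10^3$ lattice, with 50 steps and synthesis error $10^{-8}$. For $\Sigma(72\times3)$, [Perez2025] reports $3.5\times10^{12}$ $T$ gates.

With $N_\ell=N_p=3000$, Theorem 2 gives about $1.575\times10^7$ Toffolis, $3.1\times10^6$ other $T$ gates, and 187,511 rotations. The $T$-only total is below $7.2\times10^7$, a reduction by a factor of more than 48,000.

# 7. Criteria for Success and Next Steps

> The time evolution in four Blueprint benchmarks fits the SRQC operation budget. This is one requirement for scientific utility, and others remain open.

- **Scope of the counts.** Like the estimates they replace, the totals cover one time evolution. They exclude state preparation and repeated measurements. They are means, and they do not price Clifford gates or routing.
- **Physical accuracy.** Truncation and Trotter errors are not bounded here. With the Kogut–Susskind Hamiltonian, both subgroups freeze out before the continuum scaling regime [Gustafson2024, Perez2025].
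- **Classical difficulty.** We do not prove that any particular observable is beyond classical methods.
- **Verification.** All results are analytic. No circuits were simulated or run.

The natural next targets are the Blueprint's 500-qubit truncation, improved Hamiltonians, and $\Sigma(216\times3)$. The last of these contains the same normal Pauli subgroup that Section 5 exploits.

# 8. References

Amy2023 M. Amy et al., "Catalytic Embeddings of Quantum Circuits," arXiv:2305.07720.

Apel2026 H. Apel et al., "Compiling the 2D Fermi-Hubbard Ground-State Energy Estimation Algorithm for Active Volume Quantum Architectures," arXiv:2609.05316.

Appleby2005 D. M. Appleby, "Symmetric Informationally Complete–Positive Operator Valued Measures and the Extended Clifford Group," *Journal of Mathematical Physics* 46 (2005): 052107.

Bennink2026 R. Bennink et al., *Blueprint for DOE Quantum Supercomputing*, arXiv:2611.31514.

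Bocharov2015 A. Bocharov, M. Roetteler, and K. M. Svore, "Efficient Synthesis of Universal Repeat-Until-Success Quantum Circuits," *Physical Review Letters* 114 (2015): 080502.

Ciavarella2025 A. N. Ciavarella, I. M. Burbano, and C. W. Bauer, "Efficient Truncations of SU($N_c$) Lattice Gauge Theory for Quantum Simulation," *Physical Review D* 112 (2025): 054514.

Draper2026 P. Draper, "Block Encoding Non-Abelian Lattice Gauge Theory," arXiv:2608.17115.

Fermions2026 "Primitive Quantum Gates for Lattice Gauge Theories with Fermions," arXiv:2612.19261.

Gidney2018 C. Gidney, "Halving the Cost of Quantum Addition," *Quantum* 2 (2018): 74.

Gidney2019 C. Gidney and A. G. Fowler, "Efficient Magic State Factories with a Catalyzed $|CCZ\rangle$ to $2|T\rangle$ Transformation," *Quantum* 3 (2019): 135.

Grimus2010 W. Grimus and P. O. Ludl, "Principal Series of Finite Subgroups of SU(3)," *Journal of Physics A* 43 (2010): 445209.

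Gustafson2024 E. J. Gustafson et al., "Primitive Quantum Gates for an SU(3) Discrete Subgroup: $\Sigma(36\times3)$," arXiv:2405.05973.

Gustafson2026 E. J. Gustafson et al., "Primitive Quantum Gates for an SU(3) Discrete Subgroup: $\Sigma(216\times3)$," arXiv:2611.08161.

Hagar2026 A. Hagar, "The NISQ Trap: Eight Years of Demonstrations the Hardware Was Built to Lose," arXiv:2607.07530.

Jones2013 C. Jones, "Low-Overhead Constructions for the Fault-Tolerant Toffoli Gate," *Physical Review A* 87 (2013): 022328.

Kan2024 A. Kan and B. C. B. Symons, "Resource-Optimized Fault-Tolerant Simulation of the Fermi-Hubbard Model and High-Temperature Superconductor Models," arXiv:2411.02160.

Kliuchnikov2023 V. Kliuchnikov et al., "Shorter Quantum Circuits via Single-Qubit Gate Approximation," *Quantum* 7 (2023): 1208.

Mariani2023 A. Mariani, S. Pradhan, and E. Ercolessi, "Hamiltonians and Gauge-Invariant Hilbert Space for Lattice Yang-Mills-Like Theories with Finite Gauge Group," *Physical Review D* 107 (2023): 114513.

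Meuli2019 G. Meuli et al., "The Role of Multiplicative Complexity in Compiling Low T-Count Oracle Circuits," *Proceedings of ICCAD* (2019).

Murairi2024 E. M. Murairi et al., "Highly-Efficient Quantum Fourier Transformations for Certain Nonabelian Groups," arXiv:2408.00075.

Paetznick2014 A. Paetznick and K. M. Svore, "Repeat-Until-Success: Non-Deterministic Decomposition of Single-Qubit Unitaries," *Quantum Information and Computation* 14 (2014): 1277.

Perez2025 S. Osorio Perez et al., "Primitive Quantum Gates for an SU(3) Discrete Subgroup: $\Sigma(72\times3)$," arXiv:2511.17437.

Püschel1999 M. Püschel, M. Rötteler, and T. Beth, "Fast Quantum Fourier Transforms for a Class of Non-Abelian Groups," *Proceedings of AAECC-13* (1999).

Qudit2026 "Primitive Gates for $\Sigma(36\times3)$ on a Heterogeneous Qudit Architecture," arXiv:2612.31274.
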